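\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\bb}{\mathfrak{b}}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\Ass}{Ass}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Torsion filtrations and asymptotic multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\subset B$ be Noetherian graded algebras over a local ring or a polynomial ring, with $A$ standard graded and $B$ quasi-finite over $A$. Herzog, Puthenpurakal and Verma proved that $\dim B_k/A_k$ is eventually a constant $d$, and that $e_0(B_k/A_k)$ is eventually given by polynomials $P_0,\ldots,P_{g-1}$ with a common degree and a common leading coefficient. We give a short proof which covers both cases and needs no change of base ring and no general element. It improves the degree bound from $\dim B+d-1$ to $\dim B-d-1$. We also give a short proof of their theorem on the Hilbert coefficients of $M/I^kM$.
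\end{abstract}

\maketitle

\section*{Introduction}

This note is motivated by the paper \cite{HPV} of Herzog, Puthenpurakal and Verma. Cutkosky, H\`a, Srinivasan and Theodorescu \cite{CHST} had found a graded ideal $I$ in $S=K[x_1,\ldots,x_n]$ for which $\lim_{k\to\infty}\ell((I^k)^{\sat}/I^k)/k^n$ is irrational. In \cite{HPV} the limit is shown to be rational whenever $I$ is a monomial ideal. This is deduced from a theorem about an inclusion $A\subset B$ of Noetherian graded algebras with $A_0=B_0$, where $A$ is generated in degree $1$ but $B$ need not be. Suppose that $H^0_{A_+}(B)$ vanishes in large degrees. Then $\dim B_k/A_k$ stabilizes, the multiplicity $e_0(B_k/A_k)$ is of quasi-polynomial type, and its leading term does not depend on the residue class of $k$. This is the main result of that paper, \cite[Theorems 2.5 and 3.3]{HPV}. (We use the numbering of the arXiv version.)

The original proof has two parts. Quasi-polynomial behavior is obtained in the graded case from linear bounds for the regularity of powers and from diagonal subalgebras. In the local case it comes from a bigraded Hilbert--Samuel function and minimal reductions. To compare different residue classes, one passes to an uncountable residue field and finds a filter-regular element on $B/A$ by avoiding countably many primes. Later, Katz and Puthenpurakal \cite{KP} proved without base change that $\Ass(B_k/A_k)$ stabilizes, which gives the assertion on dimensions. For the leading term we know of no proof other than the original one, which is also the one invoked in \cite{P}.

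Our main observation is that a filter-regular element is not needed. Take any generators $a_1,\ldots,a_r$ of $A_1$, and pass successively to the $a_1$-torsion of $B/A$, then to the $a_2$-torsion of that module, and so on. Multiplication by $a_i$ is injective on the $i$th factor of this filtration. Since multiplicity is additive, it does not matter that different factors use different elements, and $e_0(B_k/A_k)$ is eventually nondecreasing. Quasi-polynomial behavior is then read off from a single prime filtration, so that Hilbert functions are needed only over a field and in one variable. This is carried out in Section 1. In Section 2 we obtain the graded case by localization, and deduce the results on families of ideals.

Two ingredients are taken from the earlier proof. The first is the associated graded ring in Proposition \ref{quasi}, which is attributed to Rees in \cite{HPV} and \cite{KP}; compare \cite{A} and \cite{R}. The second is the closing remark that a nondecreasing quasi-polynomial has a constant leading term. The statement of Lemma \ref{socle} is also known, see the proof of \cite[Theorem 3.3]{HPV} and \cite[Proposition 3.2]{KP}. There it is derived from the vanishing of $H^1_{A_+}(A)$ in large degrees, while we use only that $A$ is Noetherian. The filtration in Lemma \ref{monotone} is an elementary device and may well be folklore, but we have not seen it used for this purpose.

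The graded case in \cite{HPV} rests on \cite[Theorem 1.1]{HPV}, which says that the Hilbert coefficients of $M/I^kM$ are eventually polynomials in $k$ and bounds their degrees. We do not need this result. As it is of independent interest, we prove it directly in Section 3.

\section{The multiplicity of $B_k/A_k$ as a function of $k$; the local case}

Let $(R,\mm)$ be a Noetherian local ring. For a finitely generated $R$-module $N$ we write $e_0(N)$ for its Hilbert--Samuel multiplicity with respect to $\mm$, taken in dimension $\dim N$. The zero module has dimension $-1$ and multiplicity $0$, and the zero polynomial has degree $-1$. A function $f\colon\NN\to\QQ$ is of {\em quasi-polynomial type} if there are $g\geq1$ and polynomials $P_0,\ldots,P_{g-1}$ with $f(mg+i)=P_i(m)$ for $m\gg0$. Its degree is the largest of the $\deg P_i$. When $g=1$ we say that $f$ is of {\em polynomial type}.

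Throughout this section $A\subset B$ is a homogeneous inclusion of Noetherian $\NN$-graded rings with $A_0=B_0=R$. We call $A$ {\em standard} if $A=R[A_1]$. Let $M$ be a graded $A$-module whose components are finitely generated over $R$. Then $H^0_{A_+}(M)$ is the submodule of elements killed by a power of $A_+=\bigoplus_{k>0}A_k$. Following \cite{HPV}, we call $M$ {\em quasi-finite} if $H^0_{A_+}(M)_k=0$ for $k\gg0$.

Our aim is to prove

\begin{Theorem}\label{main}
Assume that $A$ is standard, and that $B$ or $B/A$ is a quasi-finite $A$-module. Then
\begin{enumerate}[\rm (a)]
\item $\dim B_k/A_k$ takes a constant value $d$ for $k\gg0$.
\item $e_0(B_k/A_k)$ is of quasi-polynomial type, say given by $P_0,\ldots,P_{g-1}$.
\item All $P_i$ have the same degree and the same leading coefficient, and this degree is at most $\dim B-d-1$.
\end{enumerate}
\end{Theorem}

Apart from the existence of graded prime filtrations, we use three textbook facts.
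\begin{enumerate}[\rm (F1)]
\item If a finitely generated $R$-module $N$ has a finite filtration with factors $N_1,\ldots,N_s$, then $\dim N=\max_i\dim N_i$, and $e_0(N)$ is the sum of those $e_0(N_i)$ for which $\dim N_i=\dim N$; see \cite[4.7.7]{BH}.
\item If $D$ is a Noetherian $\NN$-graded ring and $D_0$ is a field, then $\dim_{D_0}D_k$ is of quasi-polynomial type of degree $\dim D-1=\height D_+-1$; see \cite[Section 4.4]{BH}.
\item Let $B=\bb_0\supset\bb_1\supset\cdots$ be ideals with $\bb_i\bb_j\subset\bb_{i+j}$, and put $\bb_j=B$ for $j<0$. If $\bigoplus_{j\in\ZZ}\bb_jt^j$ is a finitely generated $B$-algebra, then $\bigoplus_{j\geq0}\bb_j/\bb_{j+1}$ is a Noetherian ring of dimension at most $\dim B$; see \cite[4.5.6]{BH}.
\end{enumerate}

In the first two lemmas $A$ is standard, and $a_1,\ldots,a_r$ generate the $R$-module $A_1$. We begin with the substitute for a filter-regular element.

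\begin{Lemma}\label{monotone}
Let $M$ be a quasi-finite $A$-module. Then for $k\gg0$ the dimension of $M_k$ is constant and $e_0(M_k)\leq e_0(M_{k+1})$.
\end{Lemma}

\begin{proof}
Define graded submodules $M=M^0\supset M^1\supset\cdots\supset M^r$ by
\[
M^i=\{u\in M^{i-1} : a_i^ju=0\text{ for some }j\}.
\]
Then $M^r=H^0_{A_+}(M)$. So for $k\gg0$ the $R$-module $M_k$ is filtered with factors $(M^{i-1}/M^i)_k$, $i=1,\ldots,r$. If $u\in M^{i-1}$ and $a_iu\in M^i$, then $u\in M^i$. Hence multiplication by $a_i$ is an injection
\[
(M^{i-1}/M^i)_k\longrightarrow(M^{i-1}/M^i)_{k+1}.
\]
Thus the factors of $M_k$ are among the factors of a refined filtration of $M_{k+1}$. By (F1), $\dim M_k\leq\dim M_{k+1}$, and $e_0(M_k)\leq e_0(M_{k+1})$ when the two dimensions agree. They agree for $k\gg0$, because they are bounded by $\dim R$.
\end{proof}

\begin{Lemma}\label{socle}
If $B$ is a quasi-finite $A$-module, then so is $B/A$.
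\end{Lemma}

\begin{proof}
Choose $k_0$ such that $H^0_{A_+}(B)_k=0$ for $k\geq k_0$, and consider the graded $A$-module
\[
C=\{b\in B_{\geq k_0} : A_1b\subset A\}.
\]
The map $b\mapsto(a_1b,\ldots,a_rb)$ embeds $C$ in $A^{\oplus r}$, so $C$ is finitely generated. Therefore $C_k=A_1C_{k-1}\subset A_k$ for $k\gg0$. In other words, $A_1$ kills no nonzero element of large degree in $B/A$. If $0\neq u\in H^0_{A_+}(B/A)_k$, then the last nonzero module among $A_0u,A_1u,A_2u,\ldots$ is killed by $A_1$ and lies in degree $\geq k$. This is impossible for $k\gg0$.
\end{proof}

Next we treat one residue class at a time. Here $A$ need not be standard and no quasi-finiteness is assumed.

\begin{Proposition}\label{quasi}
There exists $g\geq1$ such that for each $i=0,\ldots,g-1$ the module $B_{mg+i}/A_{mg+i}$ has a constant dimension $d_i$ for $m\gg0$, and its multiplicity is of polynomial type in $m$, of degree at most $\dim B-d_i-1$.
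\end{Proposition}

\begin{proof}
We first replace $B/A$ by an ideal in a Noetherian ring. Put $\bb_j=A_{\geq j}B$; if $A$ is standard, this is $(A_1B)^j$. The algebra $\bigoplus_{j\in\ZZ}\bb_jt^j$ is generated over $B$ by $t^{-1}$ and the elements $at^{\deg a}$, where $a$ runs through finitely many homogeneous generators of $A$. By (F3), the ring $G=\bigoplus_{j\geq0}\bb_j/\bb_{j+1}$ is Noetherian and $\dim G\leq\dim B$. In degree $k$ the filtration reads
\[
B_k=(\bb_0)_k\supset(\bb_1)_k\supset\cdots\supset(\bb_k)_k=A_k\supset(\bb_{k+1})_k=0.
\]
So $G$ is bigraded by the modules $G_{j,k}=(\bb_j)_k/(\bb_{j+1})_k$ with $0\leq j\leq k$, and $L=\bigoplus_{j<k}G_{j,k}$ is an ideal of $G$. From now on we grade $G$ by $k$ alone. Then $G_0=R$, and $L_k$ is the direct sum of the factors of a filtration of $B_k/A_k$. By (F1), $L_k$ and $B_k/A_k$ have the same dimension and the same multiplicity.

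Now take a finite filtration of the $G$-module $L$ with factors $D^\nu(-s_\nu)$, where each $D^\nu$ is the quotient of $G$ by a graded prime ideal. Write $D^\nu_0=R/\pp_\nu$, and let $F_\nu$ be its field of fractions. The $R/\pp_\nu$-module $D^\nu_{k-s_\nu}$ is torsion-free, of rank
\[
h_\nu(k)=\dim_{F_\nu}(D^\nu\otimes_RF_\nu)_{k-s_\nu}.
\]
If $h_\nu(k)=0$, this module is zero. Otherwise it contains a free $R/\pp_\nu$-module of rank $h_\nu(k)$ with torsion quotient, so it has dimension $\dim R/\pp_\nu$ and multiplicity $h_\nu(k)e_0(R/\pp_\nu)$. By (F2), $h_\nu$ is of quasi-polynomial type. Since $D^\nu/D^\nu_+=R/\pp_\nu$, we have
\[
\deg h_\nu=\height D^\nu_+-1\leq\dim D^\nu-\dim R/\pp_\nu-1\leq\dim B-\dim R/\pp_\nu-1.
\]

Let $g$ be a common period of the $h_\nu$, and let $k\gg0$ run through the class of $i$ modulo $g$. Each $h_\nu(k)$ is then always zero or always positive. By (F1), $\dim L_k=\max\{\dim R/\pp_\nu : h_\nu(k)>0\}$ is a constant $d_i$ (equal to $-1$ if the set is empty), and
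\[
e_0(L_k)=\sum_{\nu\,:\,\dim R/\pp_\nu=d_i}h_\nu(k)\,e_0(R/\pp_\nu).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{socle}, $B/A$ is quasi-finite in either case. Lemma \ref{monotone} gives (a), and Proposition \ref{quasi} gives (b) and the degree bound. If $d=-1$, then all $P_i$ are zero. Otherwise Lemma \ref{monotone} yields
\[
0<P_0(m)\leq P_i(m)\leq P_0(m+1)\qquad\text{for }m\gg0.
\]
Since $P_0(m+1)/P_0(m)\to1$, we get $P_i(m)/P_0(m)\to1$. Thus $P_i$ and $P_0$ have the same leading term.
\end{proof}

\section{The graded case and families of ideals}

From now on $S=K[x_1,\ldots,x_n]$ is the standard graded polynomial ring over a field $K$, and $\mm=(x_1,\ldots,x_n)$. For a finitely generated graded $S$-module $N$ of dimension $d$ put $H(N,x)=\sum_{j\leq x}\dim_KN_j$. The Hilbert coefficients $e_i(N)$ are defined by
\begin{equation}\label{coeff}
H(N,x)=\sum_{i=0}^d(-1)^ie_i(N)\binom{x+d-i}{d-i}\qquad\text{for }x\gg0.
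\end{equation}

\begin{Theorem}\label{gradedmain}
Theorem \ref{main} and Proposition \ref{quasi} remain true when $A_0=B_0=S$ and $A\subset B$ is an inclusion of bigraded algebras.
\end{Theorem}

\begin{proof}
If $N$ is generated in degrees between $-c$ and $c$, then $N_{\geq j+c}\subset\mm^jN\subset N_{\geq j-c}$ for all $j\geq0$. Hence $N$ has the same dimension and multiplicity as the $S_\mm$-module $N_\mm$. Localization at $\mm$ preserves quasi-finiteness and does not increase $\dim B$. So we may apply Section 1 with $R=S_\mm$.
\end{proof}

A family of ideals $(I_k)_{k\geq0}$ in a ring will be called {\em Noetherian} if $I_0$ is the unit ideal, $I_kI_l\subset I_{k+l}$ for all $k,l$, and the algebra $\bigoplus_kI_kt^k$ is finitely generated over $I_0$. The graded form of Proposition \ref{quasi} shows that $e_0(I_k/J_k)$ is of quasi-polynomial type for any two Noetherian families of graded ideals with $J_k\subset I_k$. This is \cite[Proposition 2.4]{HPV}. When the smaller family consists of the powers of an ideal, we recover \cite[Theorems 2.5 and 3.2]{HPV}.

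\begin{Corollary}\label{families}
Let $(I_k)_{k\geq0}$ be a Noetherian family and let $J\subset I_1$ be an ideal. Assume one of the following:
\begin{enumerate}[\rm (i)]
\item the ring is Noetherian local and $J$ contains a nonzerodivisor;
\item the ring is $S$, all ideals are graded, and $J\neq0$.
\end{enumerate}
Then $\dim I_k/J^k$ takes a constant value $d$ for $k\gg0$, and $e_0(I_k/J^k)$ is of quasi-polynomial type, given by polynomials with a common degree and a common leading coefficient. In case {\rm (ii)} this degree is at most $n-d$, and $\lim_{k\to\infty}e_0(I_k/J^k)/k^{n-d}$ exists and is rational.
\end{Corollary}

\begin{proof}
Take $A=\bigoplus_kJ^kt^k$ and $B=\bigoplus_kI_kt^k$. If $a\in J$ is a nonzerodivisor, then $at\in A_1$ is a nonzerodivisor on $B$. Thus $H^0_{A_+}(B)=0$, and Theorem \ref{main} or Theorem \ref{gradedmain} applies. In case (ii), $B$ is a finitely generated $K$-subalgebra of $S[t]$, so $\dim B\leq n+1$ and the degree is at most $n-d$. All $P_i$ therefore have the same coefficient $c\in\QQ$ in degree $n-d$, and the limit is $c/g^{n-d}$.
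\end{proof}

For monomial ideals $I,J\subset S$ the family $(I^k:J^\infty)_{k\geq0}$ is Noetherian, by a theorem of Herzog, Hibi and Trung \cite[Theorem 3.2]{HHT}. This gives the application which motivated \cite{HPV}.

\begin{Corollary}
Let $I,J\subset S$ be nonzero monomial ideals. Then $(I^k:J^\infty)/I^k$ has a constant dimension $d$ for $k\gg0$, and
\[
\lim_{k\to\infty}\frac{e_0((I^k:J^\infty)/I^k)}{k^{n-d}}\in\QQ.
\]
Taking $J=\mm$, we get $\lim_{k\to\infty}\ell((I^k)^{\sat}/I^k)/k^n\in\QQ$.
\end{Corollary}

\begin{Example}
(a) The degree bound is attained. Let $d<n$, let $J=(x_1,\ldots,x_{n-d})$ and let $I_k=S$ for all $k$. Then $e_0(I_k/J^k)=\binom{k+n-d-1}{n-d}$ has degree $n-d=\dim B-d-1$.

(b) The condition $J\neq0$, which is implicit in \cite[Theorem 2.5]{HPV}, cannot be dropped. Let $J=0$, and let $I_k=S$ for even $k$ and $I_k=0$ for odd $k$. Then $e_0(I_k/J^k)$ alternates between $0$ and $1$ for $k\geq1$.
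\end{Example}

\section{The growth of the Hilbert coefficients of $M/I^kM$}

We close with a proof of \cite[Theorem 1.1]{HPV}. The polynomial $Q$ below is of the kind constructed by Hoang and Trung \cite[Theorem 1.1]{HT}, following earlier work of P.~Roberts. We obtain it from a bigraded resolution, as Arkian does in \cite{Ar}. The idea of restricting to a line $x=\lambda k$ comes from \cite{HPV}. One well-chosen line bounds the total degree of $Q$, and so handles all coefficients at once, without induction on the dimension or bounds for the regularity.

\begin{Theorem}
Let $M$ be a finitely generated graded $S$-module, let $I\subset S$ be a graded ideal, and put $d=\dim M/IM$. For $0\leq i\leq d$ the function $k\mapsto e_i(M/I^kM)$ is of polynomial type of degree at most $n-d+i$.
\end{Theorem}

\begin{proof}
We may assume $I\neq0$. Let $I$ be generated by forms of degrees $p_1,\ldots,p_r$, and put $p=\max_jp_j$. Then $\bigoplus_kI^kM$ is a finitely generated bigraded module over $S[y_1,\ldots,y_r]$, where $\deg x_i=(1,0)$ and $\deg y_j=(p_j,1)$. By the syzygy theorem it has a finite bigraded free resolution. Hence $H(I^kM,x)$ is a fixed integer combination of finitely many functions
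\[
\sum_{\alpha\in\NN^r,\ |\alpha|=k-b}H\Big(S,\;x-a-\sum_j\alpha_jp_j\Big),\qquad a,b\in\ZZ.
\]
For $k\geq b$ and $x\geq a+p(k-b)$ the summand equals $\binom{x-a-\sum_j\alpha_jp_j+n}{n}$. This is a $\QQ[x]$-linear combination of products $\prod_j\binom{\alpha_j}{\gamma_j}$ with $\gamma\in\NN^r$, and
\[
\sum_{|\alpha|=l}\ \prod_j\binom{\alpha_j}{\gamma_j}=\binom{l+r-1}{|\gamma|+r-1}\qquad\text{for }l\geq0.
\]
It follows that there are a polynomial $Q$ in two variables and an integer $c\geq1$ such that
\[
H(M/I^kM,x)=H(M,x)-H(I^kM,x)=Q(x,k)\qquad\text{for }k\geq c,\ x\geq pk+c.
\]

Choose an integer $\lambda>p$ such that the top homogeneous part of $Q$ does not vanish at $(\lambda,1)$. Then the degree of $Q(\lambda k,k)$ in $k$ is the total degree of $Q$. Since $0\leq Q(\lambda k,k)\leq H(M,\lambda k)=O(k^n)$ for $k\geq c$, this degree is at most $n$. We can therefore write
\[
Q(x,k)=\sum_{j=0}^nq_j(k)\binom{x+j}{j}\qquad\text{with }\deg q_j\leq n-j.
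\]
The modules $M/I^kM$ with $k\geq1$ all have the same support, and so have dimension $d$. Comparison with \eqref{coeff} gives $e_i(M/I^kM)=(-1)^iq_{d-i}(k)$ for $k\geq c$.
\end{proof}

\end{document}
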